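\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Stationary flat spacetimes with spinning particles]{A short proof of the
classification of stationary flat spacetimes with spinning particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{83C80, 53C50}

\begin{abstract}
Barbot and Meusburger classified the stationary flat three-dimensional
spacetimes with spinning particles that are globally hyperbolic and spatially
compact, in terms of Euclidean cone surfaces and closed one-forms. We give a
short proof: the Killing field yields a parallel timelike field, whose flow
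through a capped Cauchy surface gives the required embedding. We also prove the
criterion that decides which surfaces and one-forms occur, and obtain the Cauchy
surface by smoothing one explicit function. The original statements need
corrections in borderline cases, as we show by examples.
\end{abstract}

\maketitle

\section{Introduction}

In (2+1)-dimensional gravity, a point particle leaves spacetime flat outside its
worldline. Its mass appears as a cone angle, and its spin as a time shift along
loops around the worldline \cite{Sta,DJH}. The time shift creates closed timelike
curves (CTCs) near the particle, so that the usual causality theory does not
apply.

Spacetimes built from cone surfaces and containing spinless particles were
studied in \cite{BG}. Barbot and Meusburger \cite{BM} included spin, and adapted
global hyperbolicity by removing a cylinder of CTCs around each particle. Their
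main result states that every stationary, globally hyperbolic, spatially compact
flat spacetime with particles embeds in a model $M(\Sigma,\omega)$, given by a
Euclidean cone surface $\Sigma$ and a closed one-form $\omega$
\cite[Proposition 4.8]{BM}. It is complemented by a criterion for the global
hyperbolicity of these models, which compares the periods of $\omega$ with the
lengths of loops \cite[Proposition 4.6]{BM}. The first proof goes through the
developing map, the holonomy representation and a principal connection. The
second doubles the spacetime along its boundary, approximates the resulting
degenerate metric by Lorentzian ones, applies the classical existence theorem for
Cauchy surfaces to each of them, and patches the surfaces together one particle
at a time.

For stationary spacetimes without boundary, the relation between causality and
the ratio of period to length is well understood, by work of Garfinkle and Harris
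\cite{GH,Har}, Herrera and Javaloyes \cite{HJ} and Minguzzi \cite{Min}. Over a
compact base, global hyperbolicity holds precisely when the supremum of this
ratio is less than one. For spinning particles the supremum is never less than
one, because of the closed null curves on the boundary.

In this article, we give direct proofs of both results. For the classification
(Theorem \ref{class}), we note that the derivative of a Killing field is parallel
in a flat spacetime. This produces a parallel timelike field, and $\Sigma$ and
$\omega$ are then read off from a cross-section of its flow. For the criterion
(Theorem \ref{crit}), we show that the loop inequality survives a small increase
of all the spins. A least action function for the increased spins then has enough
slack to be smoothed by a single convolution. We use no results from \cite{BM} or
from causality theory. The proof of the classification takes about a page and
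does not depend on the criterion.

The statements in \cite{BM} have to be corrected in three borderline cases, and
Section \ref{examples} gives a counterexample for each. In the classification,
the Killing field must be assumed to preserve those particles whose cone angle is
a multiple of $2\pi$. For all other particles, and in particular for those of
positive mass, this is automatic. In the criterion, loops that touch the boundary
must be tested too, and spinless particles must have positive mass. We also make
the definition of a Cauchy surface precise in Section \ref{ghdef}. The
application to light signals in \cite[Section 5]{BM} is not discussed here.

Several of our tools are classical. The metric on the orbits of a Killing field
goes back at least to Geroch \cite{Ger}. The least action function is Ma\~n\'e's
potential. Its smoothing, and the fact that calibrated curves do not cross, are
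standard in Aubry--Mather theory \cite{CIPP,FS}; see \cite{HJ,Min} for the link
with causality. The maximal strip in Lemma \ref{segments} is borrowed from
polygonal billiards \cite{GKT}; see also \cite{CPT}.

\section{The model: one particle with spin}

\subsection{Definition}
Let $\theta_0>0$ and $\sigma\in\R$. The Euclidean cone of angle $\theta_0$ has
polar coordinates $r\geq0$ and $\varphi\in\R/\theta_0\Z$. A particle of mass
$2\pi-\theta_0$ and spin $\sigma$ is described by the product
$M_{\theta_0,\sigma}$ of this cone with $\R$, with the metric
\[
dr^2+r^2d\varphi^2-\Big(dt+\frac{\sigma}{\theta_0}\,d\varphi\Big)^2
\qquad (r>0).
\]
The functions $r\cos\varphi$, $r\sin\varphi$ and $t+\sigma\varphi/\theta_0$ are
local Minkowski coordinates. In these coordinates the particle lies on the
vertical axis, and $\partial_t$ is the parallel unit field in the future
direction of that axis. Hence $\partial_t$ is determined by the geometry.

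The \emph{CTC radius} is $r_0=|\sigma|/\theta_0$, and $\{r=r_0\}$ is the
\emph{CTC surface}. The curves on which $r$ and $t$ are constant are timelike for
$0<r<r_0$. For $r=r_0$ they are called \emph{null circles}. If $\sigma=0$, the
CTC surface reduces to the axis and the null circles are its points.

\subsection{Killing vector fields}\label{killing}
If $\theta_0\notin2\pi\Z$, every Killing field defined around the axis has the
form $a\partial_t+b\partial_\varphi$ with constants $a,b$. Indeed, in Minkowski
coordinates it is an infinitesimal isometry $p\mapsto Ap+v$ that is invariant
under a vertical screw motion of angle $\theta_0$. As $A$ commutes with a
non-trivial rotation about the axis, it is an infinitesimal rotation about the
axis. The vector $v$ is then fixed by the rotation, and so it is vertical.

\section{Global hyperbolicity}

\subsection{Definition}\label{ghdef}

\begin{defi}\label{stat}
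A \emph{flat spacetime with particles} is a connected oriented $3$-manifold $M$
with disjoint closed lines $d_1,\dots,d_n$ and a time-oriented flat Lorentzian
metric $g$ on their complement $M'$, such that $M$ is modelled on the axis of
some $M_{\theta_i,\sigma_i}$ near each point of $d_i$. We write
$r_i=|\sigma_i|/\theta_i$. The spacetime is \emph{stationary} if $M'$ carries a
timelike Killing field that has the form $a_i\partial_t+b_i\partial_\varphi$ near
each $d_i$.
\end{defi}

By Section \ref{killing}, the last requirement is automatic unless
$\theta_i\in2\pi\Z$. It is not stated in \cite{BM}, but the proof given there
uses it. It is also necessary for the conclusion of Theorem \ref{class}, since
every model carries such a field.

\begin{defi}\label{gh}
The spacetime $M$ is \emph{globally hyperbolic} if the following conditions hold.
\begin{enumerate}
\item Each $d_i$ has a connected neighbourhood $N_i$ that is identified
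isometrically with an open neighbourhood of a cylinder
$Z_i=\{r\leq r_i,\ t\in I_i\}$ in the part $\{t\in I_i\}$ of
$M_{\theta_i,\sigma_i}$, where $I_i$ is an open interval. The $Z_i$ are disjoint
and closed in $M$.
\item The \emph{interior region} $M^*=M\setminus\bigcup_i\{r<r_i\}$ contains a
\emph{Cauchy surface}. This is an embedded surface $S$ that meets each CTC
surface in a null circle $\{t=t_i\}$, has the circles with $r_i>0$ as its
boundary, and is smooth and spacelike away from the CTC surfaces. Every endless
causal curve in $M^*$ must meet $S$, and every endless timelike curve must meet
it exactly once.
\end{enumerate}
Here a curve is \emph{endless} if at neither end it converges to a point or to a
null circle. If $S$ can be chosen compact, $M$ is \emph{spatially compact}.
\end{defi}

This is \cite[Definition 3.2]{BM} with two conventions made explicit. The words
``exactly once'' are standard, and are used in the proofs there. Curves that
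converge to a null circle must be exempted, or else the level sets of $t$ would
not be Cauchy surfaces even in $M_{\theta_0,\sigma}$. For example, if $\sigma>0$,
the null curve above the spiral $r=r_0+e^{-s}$, $\varphi=s$ has
$\dot t=O(e^{-s})$, so that $t$ stays bounded as $s\to\infty$. The exemption only
weakens the hypothesis of the classification. As in \cite{BM}, causal curves may
run along spinless particles.

\subsection{Capping the Cauchy surface}
We close up a Cauchy surface with discs, and put
$\widehat S=S\cup\bigcup_i\{r\leq r_i,\ t=t_i\}$. This is a topological surface
without boundary.

\begin{lemma}\label{cap}
Let $T$ be a parallel timelike field on $M'$ that equals $\partial_t$ near each
particle, and extend it to the $d_i$ by $\partial_t$. Then $\widehat S$ meets
every orbit of $T$ exactly once. Near the $i$-th disc it is the graph of a
continuous function $t=f_i(r,\varphi)$ over $\{r<r_i+\epsilon\}$, for some
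$\epsilon>0$.
\end{lemma}

\begin{proof}
Both fields being parallel, $T=\partial_t$ on all of $N_i$. As $Z_i$ is closed,
its vertical segments are entire orbits. Hence every orbit lies either in one of
the sets $\{r<r_i\}$, where it meets the disc once, or in $M^*$. An orbit in
$M^*$ has no endpoint, and it leaves every small neighbourhood of a null circle,
since it is vertical there. It is therefore endless and meets $S$ once. In
particular, the projection to the cone is injective on $\widehat S$ near the
disc, and the last claim follows by invariance of domain.
\end{proof}

\section{Stationary flat spacetimes}

\subsection{Cone surfaces and closed one-forms}
Let $\Sigma$ be a closed connected oriented surface with a Euclidean metric $h$
that has cone points $p_1,\dots,p_n$ of angles $\theta_i$. Let $\omega$ be a
closed one-form on $\Sigma^*=\Sigma\setminus\{p_1,\dots,p_n\}$ with period
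$\sigma_i$ around $p_i$. After adding an exact form, we may assume that
\begin{equation}\label{gauge}
\omega=\frac{\sigma_i}{\theta_i}\,d\varphi,\qquad\text{and hence}\qquad
|\omega|=\frac{r_i}{r},
\end{equation}
near each $p_i$.

\begin{defi}
The \emph{model} $M(\Sigma,\omega)$ is $\Sigma\times\R$ with the metric
$g=h-(dt+\omega)^2$ on $\Sigma^*\times\R$.
\end{defi}

It is a stationary flat spacetime with particles, and $\partial_t$ is parallel.
Replacing $\omega$ by $\omega+df$ amounts to replacing $t$ by $t-f$. All paths
are taken to be Lipschitz, and $\ell$ denotes length with respect to $h$. A curve
$(c,t)$ is causal and future directed when
\begin{equation}\label{causal}
\dot t\geq|\dot c|-\omega(\dot c),
\end{equation}
and timelike when the inequality is strict.

Let $K$ be the set of points at distance at least $r_i$ from each $p_i$, and
$K^\circ$ the set where all these inequalities are strict. We consider two
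conditions.
\begin{itemize}
\item[(D)] There are $\rho_i>r_i$ such that the closed balls $B_i$ of radius
$\rho_i$ about the $p_i$ are disjoint embedded cone discs.
\item[(L)] Every non-constant loop $\gamma$ in $K$ that meets $K^\circ$ satisfies
$\big|\int_\gamma\omega\big|<\ell(\gamma)$.
\end{itemize}
Condition (D) combines the first two conditions of \cite[Proposition 4.6]{BM}.
The third condition there is (L) for loops contained in $K^\circ$. Whenever (D)
holds, we arrange that \eqref{gauge} holds on all of $B_i$, and we call the sets
$\{r=r_i\}\subset B_i$ the \emph{CTC circles}.

The metric induced on the graph of a function $f$ is $h-(\omega+df)^2$. The next
lemma thus concerns spacelike graphs bounded by null circles.

\begin{lemma}\label{graph}
Assume \textup{(D)}. Let $f\colon K\to\R$ be continuous, constant on each CTC
circle, and smooth with $|\omega+df|<1$ on $K^\circ$. Then \textup{(L)} holds,
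and $M(\Sigma,\omega)$ is globally hyperbolic with the graph of $f$ as a Cauchy
surface.
\end{lemma}

\begin{proof}
Put $m=1-|\omega+df|$ on $K^\circ$ and $m=0$ on the CTC circles. The function $f$
has bounded gradient, so it is Lipschitz. Along any path $c$ in $K$ we have,
almost everywhere,
\[
|\dot c|-\omega(\dot c)-(f\circ c)'\geq m(c)\,|\dot c| .
\]
On the circles this holds because $f$ is constant and $|\omega|\leq1$.
Integration along a loop and its reverse gives (L).

By \eqref{causal}, the function $\tau=t-f$ satisfies $\dot\tau\geq m(c)|\dot c|$
along future directed causal curves in $K\times\R$, strictly along timelike ones.
Suppose that $\tau$ is bounded at one end of such a curve. Then $\tau$ converges
and $\int m(c)|\dot c|$ is finite at that end. If $c$ accumulates at a point of
$K^\circ$, it converges to it, since each crossing of a small annulus about the
point adds a fixed amount to the integral. Otherwise $c$ converges to a CTC
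circle. In both cases $t$ converges, and the curve is not endless. Hence $\tau$
vanishes somewhere on each endless causal curve, and only once on a timelike one.
\end{proof}

\subsection{A criterion for global hyperbolicity}

\begin{theorem}\label{crit}
If $M(\Sigma,\omega)$ is globally hyperbolic, then it is spatially compact and
\textup{(D)} and \textup{(L)} hold. Conversely, suppose that $n\geq1$ and that
$\theta_i<2\pi$ whenever $\sigma_i=0$. Then \textup{(D)} and \textup{(L)} imply
that $M(\Sigma,\omega)$ is globally hyperbolic, with a Cauchy surface that is
smooth up to its boundary.
\end{theorem}

We prepare the proof with three lemmas, in which (D) is assumed. For
$\lambda\in(0,1]$ with $r_i/\lambda<\rho_i$ for all $i$, put
\[
K_\lambda=\Sigma\setminus\bigcup_i\{r<r_i/\lambda\},\qquad
A_\lambda(c)=\lambda\,\ell(c)-\int_c\omega .
\]
We call $A_\lambda$ the \emph{action}, and say that $\lambda$ is
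\emph{admissible} if $A_\lambda\geq0$ on all loops in $K_\lambda$. This is the
non-strict form of (L) for $\omega/\lambda$, whose spins are $\sigma_i/\lambda$.

By \eqref{gauge}, paths in $B_i\cap K_\lambda$ have non-negative action. Any two
points of a boundary circle of $K_\lambda$ are joined by a \emph{free arc}: an
arc of at most one turn in the direction in which $\omega$ is positive. Its
action is zero. Note also that $\omega$ vanishes near the spinless cone points,
so that $\int\omega$ is invariant under homotopies in $K_\lambda$.

\begin{lemma}\label{potential}
If $\lambda$ is admissible, there is a Lipschitz function $u$ on $K_\lambda$,
constant on each boundary circle, such that
\begin{equation}\label{sub}
u(y)-u(x)\leq A_\lambda(c)\quad\text{for every path $c$ in $K_\lambda$ from $x$
to $y$.}
\end{equation}
If moreover $\lambda<1$, there is a function $f$ as in Lemma \ref{graph} that is
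constant near each CTC circle.
\end{lemma}

\begin{proof}
Fix $z\in K_\lambda$, and let $u(x)$ be the infimum of $A_\lambda$ over the paths
in $K_\lambda$ from $z$ to $x$. Closing these paths by a fixed path from $x$ to
$z$ shows that the infimum is finite. Concatenation gives \eqref{sub}. It follows
that $u$ is Lipschitz, that $|\omega+du|\leq\lambda$ almost everywhere and, by
means of free arcs, that $u$ is constant on each boundary circle.

Now let $\lambda<1$, and extend $u$ by constants to the removed discs. If
$\sigma_i=0$, we make $u$ constant near $p_i$ by composing it on $B_i$ with the
radial map $r\mapsto\rho_i\max(0,r-\epsilon)/(\rho_i-\epsilon)$. This gives
$|du|\leq\lambda\rho_i/(\rho_i-\epsilon)$ on $B_i$, which is less than $1$ for
small $\epsilon$. We now have $\eta>0$ and $\kappa<1$ such that $u$ is constant
on each disc $\{r\leq r_i+3\eta\}$ and $|\omega+du|\leq\kappa$ almost everywhere
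outside the discs $\{r\leq r_i+\eta\}$.

Inside the latter discs put $f=u$. Outside them, let $f$ be the convolution of
$u$ with a smooth radial probability kernel of small radius $\epsilon'<\eta$.
This is well defined because $h$ is flat. Then $f$ is smooth. It is constant on
each disc $\{r\leq r_i+2\eta\}$, where $|\omega+df|=r_i/r$. Elsewhere,
$\omega+df$ differs from the convolution of $\omega+du$ by $O(\epsilon')$. Hence
$|\omega+df|<1$ on $K^\circ$ if $\epsilon'$ is small.
\end{proof}

It remains to find an admissible $\lambda<1$. In the next two lemmas we assume
(L) and the hypotheses on the particles in Theorem \ref{crit}. Then $\lambda=1$
is admissible, and we take the corresponding function $u$. The \emph{excess} of a
path $c$ in $K$ from $x$ to $y$ is
\[
E(c)=A_1(c)-u(y)+u(x)\geq0 .
\]
It is additive and equals $A_1$ on loops. A curve is \emph{tight} if all its
subpaths have excess zero.

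The quantity $E-\ell$ is invariant under homotopies with fixed endpoints. Tight
curves are therefore locally shortest in $K$. They have no corners in $K^\circ$,
and they do not pass through the spinless cone points, whose angles are less than
$2\pi$. Moreover, $E-\ell$ is continuous under uniform convergence and $\ell$ is
lower semi-continuous. As $E\geq0$, a uniform limit of unit speed paths whose
excess tends to zero is tight and has unit speed.

\begin{lemma}\label{segments}
There are $R,\delta>0$ such that every straight segment of length $R$ in
$K\cap\Sigma^*$ has excess at least $\delta$.
\end{lemma}

\begin{proof}
Otherwise there are unit speed straight segments $[-k,k]\to K$, $k=1,2,\dots$,
whose excess tends to zero. A subsequence converges locally uniformly to a tight
curve $\gamma\colon\R\to K$. Limits of translates of $\gamma$ are tight as well,
and so they miss the spinless cone points. Hence $\gamma$ keeps a distance
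$\rho>0$ from all the $p_i$, and it is a straight line. It does not cross itself
transversally. Indeed, it is tangent to any CTC circle that it meets, so a
crossing would lie in $K^\circ$, and changing branches there would give a tight
path with a corner.

We show that $\gamma$ is periodic. Let $\iota(s,y)$ be the point reached from
$\gamma(s)$ by moving the signed distance $y$ along the normal. Let
$J\supset(-\rho,\rho)$ be the largest open interval on which this is possible for
all $s$ without meeting any $p_i$. Then $\iota\colon\R\times J\to\Sigma^*$ is a
local isometry. The interval $J$ is bounded. Otherwise the strip would contain a
disc of radius larger than the diameter of $\Sigma$, and a shortest path from the
image of its centre to the nearest $p_i$ would lift to that disc.

By compactness, there are $s_1$ and $s_2>s_1+1$ such that the tangent vectors
$\dot\gamma(s_1)$ and $\dot\gamma(s_2)$ are as close as we like. The branch of
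$\gamma$ through $\gamma(s_2)$ then lifts to a line in the strip that passes
close to $(s_1,0)$ in a direction close to $\partial_s$. This line is horizontal,
since it would otherwise cross $\{y=0\}$. Hence there are $P>0$ and $y_0\in J$
with
\[
\gamma(s+P)=\iota(s,y_0)\qquad\text{for all }s .
\]
The maximal interval of the line on the left is $J$, and that of the line on the
right is $J-y_0$. So $y_0=0$, and $\gamma|_{[0,P]}$ is a loop that meets
$K^\circ$ and has $A_1=E=0$. This contradicts (L).
\end{proof}

\begin{lemma}\label{open}
Every $\lambda<1$ sufficiently close to $1$ is admissible.
\end{lemma}

\begin{proof}
Suppose that, for a sequence of values $\lambda\to1$, there is a loop
$\gamma_\lambda$ in $K_\lambda$ with $A_\lambda(\gamma_\lambda)<0$. We may take
it shortest in its free homotopy class in $K_\lambda$. It then avoids the
spinless cone points and is straight away from the boundary circles. A straight
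segment that leaves a circle has to leave $B_i$ before it meets a circle again.
So $\gamma_\lambda$ is either a closed straight line, or a finite cycle of
straight segments connected by paths in the circles.

In the second case, the connecting paths have non-negative action, so the
segments have negative total action. If two segments start on the same circle,
the cycle splits into two shorter cycles, one of which has negative total action.
Repeating this and closing up with free arcs, we may assume in both cases that
$\gamma_\lambda$ consists of at most $n$ straight pieces and of arcs of total
length at most $C=\sum_i\theta_i\rho_i$.

Write $\ell=\ell(\gamma_\lambda)$. The loop contains at least $(\ell-C)/R-n$
non-overlapping straight segments of length $R$. By Lemma \ref{segments},
\[
\delta\Big(\frac{\ell-C}{R}-n\Big)\leq E(\gamma_\lambda)
=A_\lambda(\gamma_\lambda)+(1-\lambda)\ell<(1-\lambda)\ell .
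\]
Hence $\ell$ stays bounded as $\lambda\to1$, and a subsequence of the loops
converges uniformly to a loop $\gamma$ in $K$. Close to the limit they are
homotopic to $\gamma$, so that
$\int_\gamma\omega=\int_{\gamma_\lambda}\omega>\lambda\,\ell(\gamma_\lambda)$.
Thus $\gamma$ is not constant and $\int_\gamma\omega\geq\ell(\gamma)$. Finally,
$\gamma_\lambda$ has negative action and cannot lie in a single $B_i$. It
therefore has a point outside all the $B_i$, and $\gamma$ meets $K^\circ$. This
contradicts (L).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
\emph{Necessity.} Apply Lemma \ref{cap} with $T=\partial_t$. The projection
$\widehat S\to\Sigma$ is a continuous bijection between surfaces, and hence a
homeomorphism. The tensor $g+g(T,\cdot)^2$ is the pull-back of $h$, and it equals
$dr^2+r^2d\varphi^2$ on $N_i$. So the graphs of the $f_i$ project onto disjoint
cone discs of radius $r_i+\epsilon$ if $\epsilon$ is small, which is (D). The
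surface $S$ is then a spacelike graph over $K$ bounded by null circles, and Lemma
\ref{graph} gives (L).

\emph{Sufficiency.} Apply Lemmas \ref{open}, \ref{potential} and \ref{graph}, in
this order.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{class}
Every stationary, globally hyperbolic, spatially compact flat spacetime $M$ with
particles embeds isometrically, as an open subset, in a model $M(\Sigma,\omega)$.
This model is globally hyperbolic and satisfies \textup{(D)} and \textup{(L)}.
\end{theorem}

\begin{proof}
\emph{1. A parallel field.} Let $X$ be the Killing field. It is affine in
Minkowski charts, so $\nabla X$ is parallel. Near $d_i$ we have
$X=a_i\partial_t+b_i\partial_\varphi$, and $\nabla X$ is $b_i$ times the
infinitesimal rotation about $\partial_t$. If $\nabla X=0$, then all $b_i$
vanish, and we take the line field spanned by $X$. If $\nabla X\neq0$ and
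$n\geq1$, then no $b_i$ vanishes, and we take the kernel of $\nabla X$. In both
cases we obtain a parallel timelike line field, spanned by $\partial_t$ near each
particle. Let $T$ be its future directed unit vector field.

If there are no particles, then $\nabla X=0$. Indeed, $g(X,X)$ is constant along
the orbits of $X$, which all meet the compact Cauchy surface, so it has a maximum
and a minimum. Its Hessian $2g(\nabla X,\nabla X)$ is parallel, and must
therefore vanish. The image of the skew operator $\nabla X$ is then totally null
and of even dimension, hence zero.

\emph{2. A cross-section.} Let $S$ be a compact Cauchy surface. By Lemma
\ref{cap}, the closed surface $\widehat S$ meets every orbit of $T$ once.
Multiply each function $f_i-t_i$ by a cut-off function of $r$ that vanishes for
$r\leq r_i+\epsilon/3$ and equals $1$ for $r\geq r_i+2\epsilon/3$. This slides
$\widehat S$ along the orbits to a smooth surface $\Sigma$ that is transverse to
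$T$ and contains the discs $\{r\leq r_i+\epsilon/3,\ t=t_i\}$. If $\phi^t$
denotes the local flow of $T$, then
\[
\Phi(x,t)=\phi^t(x)
\]
is a diffeomorphism from an open subset of $\Sigma\times\R$ onto $M$.

\emph{3. The metric.} Put $\alpha=-g(T,\cdot)$ and $H=g+\alpha^2$, and let
$\omega$ and $h$ be their restrictions to $\Sigma\cap M'$. In a Minkowski chart
$(x,y,z)$ with $T=\partial_z$, we have $\alpha=dz$ and $H=dx^2+dy^2$. Hence
$\omega$ is closed and, by transversality, $h$ is a flat Riemannian metric. On
the $i$-th disc, $h=dr^2+r^2d\varphi^2$ and
$\omega=(\sigma_i/\theta_i)\,d\varphi$. So $\Sigma$ is a Euclidean cone surface,
and (D) holds. The flow preserves $\alpha$ and $H$, while $\alpha(T)=1$ and
$H(T,\cdot)=0$. Therefore
\[
\Phi^*g=\Phi^*H-(\Phi^*\alpha)^2=h-(dt+\omega)^2,
\]
and $\Phi^{-1}$ is the required embedding. It maps $S$ to a spacelike graph over
$K$ bounded by null circles, and Lemma \ref{graph} gives the remaining claims.
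\end{proof}

\section{Three borderline examples}\label{examples}

\subsection{Loops that touch the CTC circles}
We show that it is not enough to test (L) on loops in $K^\circ$, even if all
particles have positive mass and non-zero spin. Let $\Sigma$ be the double of a
regular pentagon of side $1$. It has five cone points of angle $6\pi/5$ and mass
$4\pi/5$. Choose $\omega$ with spins
$\frac{6\pi}5\,(1,1,-\frac23,-\frac23,-\frac23)$, where $p_1$ and $p_2$ are
adjacent. This is possible because the spins add up to zero.

For $0<s<1/2$, the form $s\omega$ has CTC radii at most $s$ and satisfies (D).
Let $W$ be the set of those $s$ for which $\lambda=1$ is admissible for
$s\omega$. It contains all small $s$, by \eqref{gauge}. The boundary of the
$s$-neighbourhood of the edge $p_1p_2$ lies in $K$, and has length $2+2\pi s/5$
and period $12\pi s/5$. Hence $s_0=\sup W\leq1/\pi$. As $K$ shrinks when $s$
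grows, $s_0\in W$. If (L) held for $s_0\omega$, Lemma \ref{open} would give
$s_0/\lambda\in W$ for some $\lambda<1$. So (L) fails, and $M(\Sigma,s_0\omega)$
is not globally hyperbolic.

Nevertheless, the strict inequality holds for all non-constant loops in
$K^\circ$. A loop with equality would be tight for one of its orientations. It
would thus be a closed straight line without transversal crossings, and would
cover a simple closed geodesic. By Gauss--Bonnet, this geodesic would enclose the
mass $2\pi$, which is not a multiple of $4\pi/5$.

\subsection{Spinless particles without positive mass}
Let $\omega$ be a parallel unit one-form of irrational slope on $\R^2/\Z^2$. Take
this torus with no particle, or with a spinless particle of angle $2\pi$, or pass
to a double cover with two branch points, which are spinless particles of angle
$4\pi$. In each case (D) and (L) hold, since no line of this slope is closed. By
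\eqref{causal}, a complete line in the direction of $\omega$ lifts to an endless
null curve on which $t$ is bounded. No compact surface meets all vertical
translates of this curve, so the model is not globally hyperbolic.

\begin{remark}
The conditions of \cite[Proposition 4.6]{BM} fail only at the threshold. They
imply that $\lambda=1$ is admissible, as one sees by pushing loops off the CTC
circles. For $0<s<1$, the value $\lambda=s$ is then admissible for $s\omega$. So
$M(\Sigma,s\omega)$ is globally hyperbolic by Lemmas \ref{potential} and
\ref{graph}, without any restriction on the particles.
\end{remark}

\subsection{Killing fields that do not preserve the particles}
Let $\beta$ be a closed one-form on the plane minus two points, with periods
$\pm\sigma\neq0$ around them, of the form \eqref{gauge} near them, and supported
in the disc of radius $1/10$ about the origin. After scaling it down, we have
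$|\beta|<1$ outside the closed CTC discs. The metric $dx^2+dy^2-(dt+\beta)^2$
describes two particles of angle $2\pi$ and is Minkowskian outside a tube.

In $(\R^2/\Z^2)\times\R$, insert this tube along the line $(0,0,t)$, and a
boosted copy of it along the line $(vt,1/2,t)$, with $v>0$ small. The tubes are
disjoint. The parallel coframe $dx,dy,dt+\beta$ is the standard one outside its
tube, so the resulting spacetime has a parallel timelike field, which is in
particular a Killing field.

Let $\psi$ be a smooth function on the torus that vanishes on the disc of radius
$1/5$ about $(0,0)$ and equals $x$ on the disc of radius $1/5$ about $(0,1/2)$.
Put
\[
\tau=t-\frac{v}{1-v^2}\,\psi(x-vt,y).
\]
In each tube, $\tau$ is a positive multiple of the time coordinate of that tube.
Outside the tubes, its gradient is timelike for small $v$. As $\tau$ is proper,
the argument of Lemma \ref{graph} shows that its level sets in $M^*$ are compact
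Cauchy surfaces. However, the two pairs of particles are not parallel, whereas
all particles of a model are. So this spacetime embeds in no model, and the last
requirement in Definition \ref{stat} cannot be dropped.

\section{Outlook and conclusions}

Theorems \ref{crit} and \ref{class} together describe the stationary, globally
hyperbolic, spatially compact flat spacetimes with at least one particle, when
each particle has positive mass or non-zero spin. Up to extension, they are
precisely the models $M(\Sigma,\omega)$ that satisfy (D) and (L). The embedding
theorem holds without these restrictions.

Lemma \ref{open} shows in addition that such a model remains globally hyperbolic
when $\omega$ is scaled up slightly. For spinless particles of angle at least
$2\pi$, closed loops alone do not detect global hyperbolicity, because a tight
line can accumulate on the particles without closing up. It would be interesting
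to know whether a similar least action argument can produce Cauchy surfaces when
the particles move relative to each other.

\end{document}
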